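\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof: }}{\hfill$\Box$\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Out}[1]{\operatorname{Out}(F_{#1})}
\newcommand{\Aut}[1]{\operatorname{Aut}(F_{#1})}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\title{Morita classes with an unoriented vertex vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A finite graph with orientations at some of its odd-valent vertices determines
a generalized Morita class in the rational homology of $\Out{n}$ or $\Aut{n}$.
Conant and Vogtmann proved that these classes die under
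$\Aut{n}\to\Aut{n+1}$, an operation which adds an unoriented vertex carrying a
loop. They conjectured that any unoriented vertex makes the class zero. We
prove this. It follows that every product of two generalized Morita classes is
zero. We also show that one stabilization kills all positive-degree classes
assembled from pieces of rank at most two, and that
$\lfloor(3n-1)/2\rfloor$ stabilizations suffice for pieces of rank at most $n$,
whatever the rank and degree of the assembled class.
\end{abstract}

\section{Introduction}

The Morita classes $\mu_k\in H_{4k}(\Out{2k+2};\Q)$ were introduced in
\cite{Mor99}. Recently Kupers, Miller and Patzt proved that all of them are
nonzero (see the account in \cite{GVW}). They belong to a much larger family
\cite{ConVog04, ConVog08}: a class $z(\gamma)$ is defined whenever $\gamma$ is a
finite graph with orientations at some of its odd-valent vertices, and $\mu_k$
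comes from two oriented vertices joined by $2k+1$ edges. Choosing a basepoint
lifts $z(\gamma)$ to the homology of $\Aut{n}$.

Conant and Vogtmann \cite{ConVog08} proved that if every vertex of $\gamma$ is
oriented, then the lift of $z(\gamma)$ maps to zero in the homology of
$\Aut{n+1}$. In a remark at the end of their Section~3 they noted that the same
methods dispose of many graphs with unoriented vertices, and conjectured that
$z(\gamma)\neq0$ exactly when all vertices are oriented. Conant, Hatcher,
Kassabov and Vogtmann \cite{CHKV} later obtained $z(\gamma)$ by
\emph{assembling} classes of groups $\Gamma_{n,s}$, associated to graphs of rank
$n$ with $s$ leaves. They reproved the stabilization theorem, and showed that
an assembled class dies when it is stabilized at a piece of rank one and
positive degree. They also showed that $z(\gamma)=0$ if two oriented vertices
have different valences, so the ``if'' half of the conjecture is false. As far
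as we know, the ``only if'' half has remained open.

The first purpose of this article is to prove that half (Theorem~\ref{main}):
\emph{if $\gamma$ has an unoriented vertex, then $z(\gamma)$ and its lifts are
zero}. Stabilizing adds an unoriented vertex with a loop, so the theorem of
Conant and Vogtmann is a special case. The new point is that the loop can be
replaced by a cycle of any length, running through any number of oriented
vertices. One consequence is that the Morita classes annihilate each other in
the ring $\bigoplus_n H_*(\Aut{n};\Q)$.

The second purpose is to go beyond pieces of rank one (Theorem~\ref{stable}).
We show that for $k>0$ and $s\geq1$ \emph{the map
$H_k(\Gamma_{n,s};\Q)\to H_k(\Gamma_{n+c,s};\Q)$ is zero for
$c=\lfloor(3n-1)/2\rfloor$, and already for $c=1$ if $n\leq2$}. The case $n=1$
is in \cite{CHKV}. Homological stability gives a value of $c$ that grows with
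$k$, and $k$ can be as large as $2n-3+s$. Our value depends on $n$ alone.

One would like to know that a single stabilization kills \emph{all}
positive-degree rational homology of $\Aut{n}$. We neither prove nor disprove
this. By \cite{ConVog08} and the tables in \cite{GVW} it is true for $n\leq6$.
We close with an example that shows one obstacle to a general proof.

Assembly maps, and the use of $\GL_2(\Z)$-coinvariants to find relations between
two pieces of rank one, come from \cite{CHKV}. The identities in
Lemma~\ref{identities} are formally those of a Nambu bracket \cite{Fil85,Tak94}.

\section{Assembly maps and operations}

In this section we recall the groups $\Gamma_{n,s}$ and set up a notation for
computing with their homology. Coefficients are rational unless a module is
displayed, and $H$ denotes $H_1(F_n;\Q)$.

The group $\Gamma_{n,s}$ consists of the homotopy classes of self-homotopy
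equivalences of a connected graph of rank $n$ that fix its $s$ leaves. Thus
$\Gamma_{n,0}=\Out{n}$, $\Gamma_{n,1}=\Aut{n}$, and $\Gamma_{0,s}$ is trivial.
Gluing graphs along pairs of leaves gives homomorphisms
$\prod_i\Gamma_{n_i,s_i}\to\Gamma_{n,s}$, and the induced maps on homology are
the \emph{assembly maps} of \cite{CHKV}. Two leaves of the same graph may be
glued together. An assembly can be carried out in stages, so if some connected
part of it gives zero, then so does the whole.

We often single out one leaf as the \emph{output} and label the others, the
\emph{inputs}, by a set $J$. The group is then written $\Gamma_n(J)$. By
\cite[Section 1]{CHKV},
$$\Gamma_n(J)\cong F_n^J\rtimes\Aut{n},$$
where the $j$-th copy of $F_n$ drags the $j$-th input around loops based at the
output. We write a class in $H_*(\Gamma_n(J))$ as an operation
$y(f_1,f_2,\ldots)$, with one letter for each input, and use these conventions.
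\begin{itemize}
\item Substituting one operation into another means gluing an output to an
input.
\item The product $fg$ is the canonical generator of $H_0(\Gamma_{0,3})$. It is
commutative and associative because the groups $\Gamma_{0,s}$ are trivial.
\item Putting $1$ in place of a letter means forgetting that leaf. In
particular $1\cdot g=g$.
\item The letters $b$ and $b'$ mark two inputs that have been glued to each
other.
\end{itemize}
For any class $Y$ with two chosen inputs we have $Y(b,b')=Y(b',b)$ and
\begin{equation}\label{slide}
Y(fb,b')=Y(b,fb').
\end{equation}
Indeed, both sides of (\ref{slide}) are obtained by gluing the two chosen inputs
to two leaves of a tripod. We call (\ref{slide}) the \emph{sliding identity}.

On $\bigoplus_nH_*(\Aut{n})$ our product is the one induced by free products of
groups. The class $e=bb'$ generates $H_0(\Aut{1})$, and the \emph{stabilization}
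map $H_k(\Gamma_n(J))\to H_k(\Gamma_{n+1}(J))$, which adds a loop at the output,
is $y\mapsto ey$.

\begin{definition}
A class is \emph{reduced} if it becomes zero when any one of its inputs is set
equal to $1$. The space of reduced classes in $H_k(\Gamma_n(J))$ is denoted
$N_{k,n}(J)$.
\end{definition}

\begin{lemma}\label{reduced}
Every class in $H_k(\Gamma_n(J))$ is a sum of classes
$\big(\prod_{j\notin I}f_j\big)y_I$, with $I\subset J$ and $y_I\in N_{k,n}(I)$.
Moreover
$$N_{k,n}(J)\cong H_{k-|J|}(\Aut{n};H^{\otimes J}),$$
and the classes in $N_{k,n}(J)$ that are symmetric in the inputs correspond to
$H_{k-|J|}(\Aut{n};\Lambda^{|J|}H)$.
\end{lemma}

\begin{proof}
Let $p_j$ be the endomorphism of $F_n^J\rtimes\Aut{n}$ that kills the $j$-th
copy of $F_n$. On homology it sends $y$ to $f_j\,y(\ldots,1,\ldots)$. The $p_j$
are commuting idempotents, and $N_{k,n}(J)$ is the image of $\prod_j(1-p_j)$.
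Expanding $1=\prod_j(p_j+(1-p_j))$ gives the first statement.

The $p_j$ also act on the Hochschild--Serre spectral sequence
$$E^2_{p,q}=\bigoplus_{I\subset J,\ |I|=q}H_p(\Aut{n};H^{\otimes I}).$$
Here $p_j$ is zero on the summands with $j\in I$ and is the identity on the
others. So $\prod_j(1-p_j)$ projects onto the single row $q=|J|$. Finally,
a permutation of $J$ acts on $H_{|J|}(F_n^J)=H^{\otimes J}$ by permuting the
factors and multiplying by its sign.
\end{proof}

\section{Morita Classes}

In this section we recall how $z(\gamma)$ is assembled and prove the identities
satisfied by its pieces.

For an input $f$ and $x\in F_n$, let $[f]_x\in H_1(F_n^J)$ be the class that
drags $f$ around $x$. Classes belonging to distinct inputs are multiplied by the
cross product, so they anticommute. For even $r\geq2$ and $F_1=\langle x\rangle$,
set
$$\pi(f_1,\ldots,f_r)=[f_1]_x\cdots[f_r]_x\in H_r(\Gamma_{1,r+1}).$$
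Since $\Gamma_{1,r+1}\cong(\Z^{r+1}/\Z)\rtimes\Z/2$, this class spans
$H_r(\Gamma_{1,r+1})\cong\Lambda^r(\Q^{r+1}/\Q)$. It is therefore alternating in
all $r+1$ leaves, including the output. Its degree is even, so no signs arise
when such classes are assembled.

\begin{definition}
A \emph{Morita graph} is a finite connected graph $\gamma$ with at most one
leaf, all other vertices having valence at least $3$, in which a nonempty set of
odd-valent vertices is oriented. An \emph{orientation} of a vertex is an
ordering of its half-edges up to even permutation.
\end{definition}

Put the class $\pi$ at each oriented vertex, put the generator of
$H_0(\Gamma_{0,s})$ at each unoriented vertex of valence $s$, and assemble along
the edges. The result is the \emph{generalized Morita class} $z(\gamma)$. It
lies in $H_*(\Out{n})$ if $\gamma$ has no leaf, and in $H_*(\Aut{n})$ if it has
one. When there is no leaf, it agrees up to a nonzero factor with the class
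defined in \cite{ConVog04,ConVog08}; see \cite{CHKV}. A \emph{lift} of such a
class is obtained by attaching a leaf at an unoriented vertex, or at a new
unoriented vertex in the middle of an edge. The basepointed cycles of
\cite{ConVog08} represent linear combinations of these lifts.

Two observations will be used several times. Contracting an edge between two
distinct unoriented vertices does not change $z(\gamma)$. Also, $z(\gamma)=0$ if
an oriented vertex carries a loop, or is joined by two edges to the same
unoriented vertex, because there is then a symmetry transposing two leaves of one
copy of $\pi$.

\subsection{Identities for $\pi$}

A \emph{Hamiltonian} is an operator of the form $X(h)=\pm\pi(h,c_2,\ldots,c_r)$,
for any even $r\geq2$. The remaining inputs $c_i$ are its \emph{parameters}.
Given $f=(f_1,\ldots,f_r)$, we define Hamiltonians $Y_1,\ldots,Y_r$ by
$$Y_l(h)=\pi(f_1,\ldots,f_{l-1},h,f_{l+1},\ldots,f_r).$$
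Thus $Y_l(f_l)=\pi(f)$, and $f_l$ is not a parameter of $Y_l$.

\begin{lemma}\label{identities}
Let $X(h)=\pi(h,c_2,\ldots,c_{r'})$, where $r'$ need not equal $r$. Then
\begin{align}
X(gh)&=gX(h)+hX(g),\label{leibniz}\\
\pi(f)\,X(h)&=\sum_{l=1}^r X(f_l)\,Y_l(h),\label{plucker}\\
X(\pi(f))&=\sum_{l=1}^r Y_l(X(f_l)).\label{filippov}
\end{align}
If $r\neq r'$, then $\pi(f)X(h)=0$.
\end{lemma}

\begin{proof}
Gluing a tripod with inputs $g,h$ to an input induces the diagonal map on the
corresponding copy of $F_n$. It therefore replaces the class of that input by
$[g]_x+[h]_x$, which gives (\ref{leibniz}).

For (\ref{plucker}), let $F_2=\langle x,t\rangle$ and write
$[c]_t=[c_2]_t\cdots[c_{r'}]_t$. The class $\pi(f)X(h)$ is the image of
$[f_1]_x\cdots[f_r]_x[h]_t[c]_t$ under the map
$$H^{\otimes J}=H_{|J|}(F_2^J)\to H_{|J|}(\Gamma_2(J)).$$
The group $\Aut{2}$ acts on $F_2^J$ by conjugation inside $\Gamma_2(J)$, so this
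map factors through the $\GL_2(\Z)$-coinvariants. The logarithm of a unipotent
element $u$ is a polynomial in $u-1$ with no constant term. Hence the map kills
the image of the derivation $E$ given by $x\mapsto t$, $t\mapsto0$, and likewise
the image of all of $\mathfrak{sl}_2$. Now
\begin{align*}
E\big([f_1]_x\cdots[f_r]_x[h]_x[c]_t\big)
&=[f_1]_x\cdots[f_r]_x[h]_t[c]_t\\
&\quad-\sum_{l=1}^r[f_1]_x\cdots[h]_x\cdots[f_r]_x\,[f_l]_t[c]_t,
\end{align*}
where $[h]_x$ stands in the $l$-th place, and the minus sign comes from
interchanging it with $[f_l]_t$. This proves (\ref{plucker}). The element
$\operatorname{diag}(1,-1)$ of $\mathfrak{sl}_2$ multiplies the tensor
representing $\pi(f)X(h)$ by $r-r'$, which proves the last statement.

Let $\langle u,v\rangle$ be the class obtained by gluing the outputs of $u$ and
$v$. It is the result of forgetting the output of $uv$. Since $\pi$ is
alternating, $\langle X(u),v\rangle=-\langle u,X(v)\rangle$ for every
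Hamiltonian $X$. Forgetting the output in (\ref{plucker}) therefore gives
$$\langle X(\pi(f)),h\rangle=\sum_l\langle Y_l(X(f_l)),h\rangle.$$
This is (\ref{filippov}), with the output labelled $h$.
\end{proof}

\subsection{A leaf at an oriented vertex}

The next lemma is analogous to the familiar vanishing of Jacobi diagrams with
one leg.

\begin{lemma}\label{bridge}
If $\gamma$ has a leaf attached to an oriented vertex, then $z(\gamma)=0$.
\end{lemma}

\begin{proof}
Let $u$ be this vertex and $r+1$ its valence. We may assume that there is no
loop at $u$. Delete $u$ and the leaf, leaving free half-edges $k_1,\ldots,k_r$.
Let $S$ be the component containing $k_1$.

Let $X$ be a Hamiltonian with parameters $c_2,\ldots,c_r$. For a half-edge $h$
of $S$, let $S[h]$ be the class assembled from $S$ after inserting $X$ on $h$,
with its output pointing away from the vertex of $h$. Reversing the direction of
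$X$ changes the sign. Consequently the sum of $S[h]$ over the half-edges at any
one vertex is zero, by (\ref{leibniz}) if the vertex is unoriented and by
(\ref{filippov}) if it is oriented. Also, the terms belonging to the two halves
of an edge cancel. Summing over all vertices of $S$, we get
$$\sum_{k_l\in S}S[k_l]=0.$$

In every term, glue $c_l$ to the leaf labelled $k_l$ for $l=2,\ldots,r$. This
also reattaches the other components. The term $S[k_1]$ becomes $\pm z(\gamma)$.
In each other term the output of $X$ is glued to one of its own parameters, so
that term becomes zero.
\end{proof}

\section{Unoriented Vertices}

In this section we prove that an unoriented vertex kills $z(\gamma)$. The main
step is a relation between a cycle of the graph and one oriented vertex adjacent
to it.

A \emph{multiplier} is an operator $M_g(h)=gh$. Let $W$ be a \emph{word}, that
is, a composite of Hamiltonians and multipliers with distinct parameters. The
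empty word is allowed. Define
$$\Theta(W)=b'\,W(b).$$
This is the class assembled along a cycle that starts at an unoriented vertex
carrying the output and passes through one further vertex for each letter of $W$.
The empty word gives $e$.

\begin{proposition}\label{cycle}
For every word $W$ and every even $r\geq2$,
$$\pi(f_1,\ldots,f_r)\,\Theta(W)=0.$$
\end{proposition}

\begin{proof}
We use induction on the number $d$ of Hamiltonians in $W$. The inductive
hypothesis, which is vacuous for $d=0$, is the statement for all $r$ and all
words with fewer than $d$ Hamiltonians. It continues to hold when other
operations are substituted for the inputs, since substitution is an assembly
map.

First we show that $T=\pi(f)\Theta(W)$ does not depend on the order of the
letters of $W$. Multipliers commute with each other. By (\ref{leibniz}),
$[X,M_g]=M_{X(g)}$. By (\ref{filippov}), the commutator of two Hamiltonians is a
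sum of single Hamiltonians, each with an operation substituted for one parameter.
So interchanging two adjacent letters changes $W$ by words with fewer
Hamiltonians, and does not change $T$. Since $\Theta(M_gW')=g\,\Theta(W')$, we
may now assume that $W=X_1\cdots X_d$ contains no multipliers. Write $W_i$ for
$W$ with $X_i$ omitted.

Fix $l$ and let $V=Y_lX_1\cdots X_d$. The sliding identity (\ref{slide}) gives
$$b'\,V(f_lb)=f_l\,\Theta(V).$$
Expand the left side using (\ref{leibniz}). For a subset $S$ of the $d+1$ letters
of $V$, let $V_S$ be the corresponding subword and $V_{S^c}$ the complementary
one. The left side equals $\sum_SV_S(f_l)\,\Theta(V_{S^c})$, and the term
$S=\emptyset$ cancels the right side. If $|S|\geq2$, then $V_S(f_l)$ is the
output of a copy of $\pi$ and $V_{S^c}$ has fewer than $d$ letters, so this term
is zero by induction. The terms with $|S|=1$ remain. As $Y_l(f_l)=\pi(f)$, they
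give
\begin{equation}\label{key}
T+\sum_{i=1}^dX_i(f_l)\,\Theta(Y_lW_i)=0.
\end{equation}

Next apply (\ref{plucker}) with $X=X_i$ and $h=W_i(b)$. We obtain
$$\sum_{l=1}^rX_i(f_l)\,\Theta(Y_lW_i)
=b'\sum_{l=1}^rX_i(f_l)\,Y_l(h)
=b'\,\pi(f)\,X_i(h)=\pi(f)\,\Theta(X_iW_i).$$
The last expression equals $T$, because the order of the letters is irrelevant.
Summing (\ref{key}) over $l=1,\ldots,r$ therefore yields
$$(r+d)\,T=0,$$
and so $T=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\gamma$ be a Morita graph with an unoriented vertex at which at least three
half-edges other than the leaf meet. Then $z(\gamma)=0$.

In particular, if $\gamma$ has no leaf and has an unoriented vertex, then
$z(\gamma)=0$ in $H_*(\Out{n};\Q)$, and all of its lifts are zero in
$H_*(\Aut{n};\Q)$.
\end{theorem}

\begin{proof}
Contract edges between distinct unoriented vertices until none are left. This
preserves both $z(\gamma)$ and the hypothesis. Let $v$ be an unoriented vertex
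as in the statement. Apart from the leaf, each edge at $v$ is now a loop or ends
at an oriented vertex.

Suppose first that $v$ lies on no cycle. Then at least three separating edges
join $v$ to oriented vertices. One of them cuts off a part of $\gamma$ that
contains neither $v$ nor the leaf. This part, with the separating edge as its
leaf, gives zero by Lemma~\ref{bridge}. Hence $z(\gamma)=0$.

Otherwise let $C$ be a shortest cycle through $v$, and let $\ell$ be its length.
If $\ell=2$, then $v$ is joined by two edges to an oriented vertex, and
$z(\gamma)=0$. In the remaining cases we claim that $v$ is adjacent to an
oriented vertex $u$ not on $C$. For $\ell=1$ this holds because $\gamma$ is
connected and has an oriented vertex. For $\ell\geq3$, take an edge at $v$ that
is neither the leaf nor an edge of $C$. It is not a loop, so it ends at an
oriented vertex $u$. If $u$ were on $C$, there would be a cycle through $v$ of
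length at most $1+\lfloor\ell/2\rfloor<\ell$. This proves the claim.

Assemble the pieces at $u$ and at the vertices of $C$, using only the edges of
$C$ and one edge from $u$ to $v$. All other half-edges remain as leaves. Add an
output at $v$. Going around $C$, each oriented vertex acts as a Hamiltonian and
each unoriented vertex other than $v$ acts as a composite of multipliers. So the
class we have assembled is
$$\pm\,g_1\cdots g_p\,\pi(f)\,\Theta(W)$$
for some word $W$, where $g_1,\ldots,g_p$ are the unused half-edges at $v$. It is
zero by Proposition~\ref{cycle}. Forgetting the added output and completing the
assembly gives $z(\gamma)=0$.
\end{proof}

\begin{corollary}\label{products}
Let $\gamma$ and $\gamma'$ be Morita graphs, each with a leaf. Then
$$e\cdot z(\gamma)=0\qquad\text{and}\qquad z(\gamma)\cdot z(\gamma')=0$$
in $\bigoplus_nH_*(\Aut{n};\Q)$. In particular $\mu_k\cdot\mu_l=0$ for all
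$k,l\geq1$ and all choices of lifts.
\end{corollary}

\begin{proof}
By Lemma~\ref{bridge} we may assume that the leaves are attached to unoriented
vertices. Each product is then the class of a Morita graph in which four or more
half-edges other than the leaf meet at an unoriented vertex.
\end{proof}

The first equation in Corollary~\ref{products} is the theorem of
\cite{ConVog08}. It uses only the case $d=0$ of Proposition~\ref{cycle}.

\begin{corollary}\label{regular}
If $\gamma$ has no leaf and $z(\gamma)\neq0$, then all vertices of $\gamma$ are
oriented, they all have the same valence, and $\gamma$ has no separating edge.
\end{corollary}

\begin{proof}
All vertices are oriented by Theorem~\ref{main}. Lemma~\ref{bridge} then excludes
separating edges. Adjacent vertices have equal valence, as in \cite{CHKV}, by the
last statement of Lemma~\ref{identities} with the output forgotten.
\end{proof}

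\noindent{\bf Remark.} The case $C$ of the proof of Theorem~\ref{main} in which a
cycle is used is local: the vertices outside $C\cup\{u\}$ could carry arbitrary
homology classes of arbitrary groups $\Gamma_{n,s}$. The graphs with two vertices
allowed by Corollary~\ref{regular} give the nonzero classes $\mu_k$. We do not
know what happens for those with more vertices. The first case is a class in
$H_8(\Out{7})$, a space of dimension one \cite{Bar16}.

\section{Stable Triviality}

We now allow pieces of any rank. For $j\geq1$ write $N_{k,n}(j)$ for the space of
reduced classes with $j$ inputs. There are two gluing maps
$$\beta\colon N_{k,n}(j+1)\to H_k(\Gamma_{n+1,j+1}),\qquad
G\colon N_{k,n}(j+2)\to H_k(\Gamma_{n+1,j+1}),$$
given by
$$\beta(z)=b'\,z(f_1,\ldots,f_j,b),\qquad G(w)=w(f_1,\ldots,f_j,b,b').$$
The same formulas make sense for classes that are not reduced, and both
operations commute with multiplication by $e$.

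\begin{lemma}\label{twoterms}
If $y\in N_{k,n}(j)$ and $j\geq1$, then
$$ey=\beta(z)+G(w)$$
for some $w\in N_{k,n}(j+2)$ and some $z\in N_{k,n}(j+1)$ that is symmetric in
its inputs.
\end{lemma}

\begin{proof}
For a reduced class $y$ and a chosen input, we suppress the other inputs and
define
$$y'(g,h)=y(gh)-g\,y(h)-h\,y(g).$$
This is again a reduced class. The sliding identity gives
$b'\,y(fb)=fb'\,y(b)$. Expanding the left side, we find
$$e\,y(f)=-b'\,y'(f,b).$$
Thus $ey$ lies in the image of $\beta$.

Now let $z$ be any element of $N_{k,n}(j+1)$, and display only its $i$-th and
last inputs, where $i\leq j$. Expand both sides of $z(fb,b')=z(b,fb')$ in the same
way. The terms $f\,z(b,b')$ cancel, leaving
$$b'\,z(f,b)-b'\,z(b,f)\in G(N_{k,n}(j+2)).$$
So modulo the image of $G$, the class $\beta(z)$ is unchanged when $z$ is
replaced by its image under the transposition $(i,\,j+1)$. These transpositions
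generate the symmetric group, and we may therefore replace $z$ by its average
over that group.
\end{proof}

Two published results are needed for the next theorem. The group $\Aut{n}$ has
virtual cohomological dimension $2n-2$ \cite{CulVog86}. Also, $H_k(\Aut{m})=0$
when $k>0$ and $m\geq5(k+1)/4$, by the stability theorem of Hatcher and Vogtmann
\cite{HatVog98} together with Galatius's theorem \cite{Gal11}.

\begin{theorem}\label{stable}
Let $n,s,k\geq1$. The iterated stabilization map
$$H_k(\Gamma_{n,s};\Q)\to H_k(\Gamma_{n+c,s};\Q)$$
is zero for $c=\lfloor(3n-1)/2\rfloor$. If $n\leq2$, it is zero for $c=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduced} it is enough to treat a reduced class $y$ with $j\geq0$
inputs. Put $i=k-j$, so that
$$y\in H_i(\Aut{n};H^{\otimes j}).$$
We may assume that $i\leq2n-2$.

If $j=0$ and $c=\lfloor(3n-1)/2\rfloor$, then $n+c\geq(5n-2)/2\geq5(k+1)/4$.
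Hence $e^cy$ lies in the zero group $H_k(\Aut{n+c})$.

For $j\geq1$ we prove by induction on $c\geq0$ that
\begin{equation}\label{range}
e^cy=0\quad\text{whenever}\quad 2c>i+\max(n-j,0).
\end{equation}
If $c=0$, the inequality forces $i<0$, so $y=0$. If $c>0$, Lemma~\ref{twoterms}
gives
$$e^cy=\beta(e^{c-1}z)+G(e^{c-1}w),$$
and by Lemma~\ref{reduced}
$$z\in H_{i-1}(\Aut{n};\Lambda^{j+1}H),\qquad
w\in H_{i-2}(\Aut{n};H^{\otimes(j+2)}).$$
Passing from $y$ to $w$ lowers the right side of the inequality in (\ref{range})
by at least $2$. If $j\geq n$, then $z=0$. If $j<n$, then passing from $y$ to $z$
lowers it by exactly $2$. So both terms vanish by induction. Since
$i+\max(n-j,0)\leq3n-3$, the first assertion follows. It includes the case $n=1$
of the second.

Now let $n=2$, and consider the extension $F_2\to\Aut{2}\to\GL_2(\Z)$. The
quotient is virtually free, so for a rational $\GL_2(\Z)$-module $M$ the spectral
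sequence has only the terms $H_p(\GL_2(\Z);M)$ and $H_p(\GL_2(\Z);H\otimes M)$
with $p\leq1$. The homology of $\GL_2(\Z)$ vanishes on any module on which the
central element $-I$ acts by $-1$, and $\SL_2(\Z)$ is rationally acyclic. It
follows that
\begin{itemize}
\item $H_k(\Aut{2})=0$ for $k>0$, and $H_*(\Aut{2};\Lambda^2H)=0$;
\item $H_0(\Aut{2};H^{\otimes m})=0$ for odd $m$;
\item $H_2(\Aut{2};H^{\otimes m})=H_1(\GL_2(\Z);H^{\otimes(m+1)})=0$ for even
$m$.
\end{itemize}
The first item settles $j=0$. Together with $\Lambda^mH=0$ for $m>2$, it also
shows that $z=0$ for all $j\geq1$. By the second item, $w=0$ unless $i=2$ and $j$
is even. In that case $y=0$ by the third item. Thus $ey=0$ in all cases.
\end{proof}

\begin{corollary}\label{assembled}
Let $x\in H_k(\Aut{m};\Q)$ be an assembled class with $k>0$. Suppose that the
leaf belongs to a piece of positive degree and rank at most $n$, or else that all
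pieces of positive degree have rank at most $n$. Then $x$ vanishes after
$\lfloor(3n-1)/2\rfloor$ stabilizations. If $n\leq2$, it vanishes after one.
\end{corollary}

\begin{proof}
In the first case the stabilizations can be performed on the piece containing the
leaf, and Theorem~\ref{stable} applies. In the second case we may assume that the
leaf belongs to a piece of degree zero. Replace each piece of degree zero by a
rank zero piece with loops attached, and merge adjacent rank zero pieces. The one
containing the leaf is then adjacent to a piece of positive degree. Gluing these
two along a single edge does not change the rank of the latter, and puts us in
the first case.
\end{proof}

For example, Corollary~\ref{assembled} applies to all the classes assembled in
\cite{CHKV} from the homology of $\Gamma_{2,s}$, including those whose leaf lies
on a piece of rank two.

One might try to reach all of $H_*(\Aut{n})$ by filtering a chain complex and
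killing the successive quotients. The following example shows that vanishing
after one stabilization is not inherited by extensions. Let $I_n$ be the
augmentation ideal of $\Q F_n$. The module $I_n/I_n^5$ is filtered by the modules
$H^{\otimes j}$ with $1\leq j\leq4$. For each of these, the map from the
$\Aut{1}$-coinvariants to the $\Aut{2}$-coinvariants is zero, because
$x^{\otimes j}$ has nonzero weight under $\mathfrak{sl}_2$.

\begin{proposition}
The map $H_0(\Aut{1};I_1/I_1^5)\to H_0(\Aut{2};I_2/I_2^5)$ is nonzero.
\end{proposition}

\begin{proof}
Let $\mathfrak p$ be the free nilpotent Lie algebra of class $3$ on $X$ and $T$,
and put $U=[X,T]$. Map $F_2=\langle x,t\rangle$ to $\exp\mathfrak p$ by
$x\mapsto\exp X$ and $t\mapsto\exp T$. Define a symmetric bilinear form $B$ on
$\mathfrak p$ by declaring $X,T$ orthonormal and setting
$$B(U,U)=12,\qquad B(u,[v,U])=12\det(u,v)$$
for $u,v$ of degree one, where $\det(X,T)=1$. All other pairs of homogeneous
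components are orthogonal. This form is ad-invariant. An ad-invariant symmetric
form that vanishes in total degree greater than $4$ is determined by its values
on $(X,X)$, $(X,T)$, $(T,T)$ and $(U,U)$.

Inverting or interchanging the generators of $F_2$ preserves $B$. The
automorphism $x\mapsto x$, $t\mapsto xt$ fixes $X$ and sends $T$ to
$$Z=X+T+\tfrac12U+\tfrac1{12}[X-T,U].$$
We compute
$$B(X,Z)=1-1=0,\qquad B(Z,Z)=2+3-4=1,\qquad B([X,Z],[X,Z])=12.$$
Hence $B$ is invariant under all of $\Aut{2}$, and so is the function
$q(w)=B(\log w,\log w)$ on $F_2$. The degree $d$ component of $\log w$ is a
polynomial function of $w$ of degree at most $d$. So $q$ has degree at most $4$,
and its linear extension vanishes on $I_2^5$. This gives an invariant functional
on $I_2/I_2^5$ that takes the value $1$ on $x-1$.
\end{proof}

\end{document}
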